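\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\Dw}{{\rm Dw}}
\newcommand{\Fil}{{\rm Fil}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Dwork cohomology, derived de Rham cohomology,\\
and singular equations over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adolphson and Sperber identified the algebraic Dwork cohomology of a smooth affine complete intersection in characteristic zero with its de Rham cohomology. Dimca, Maaref, Sabbah, and Saito treated arbitrary equations by means of local cohomology, but their description fails over the integers. We determine Dwork cohomology for arbitrary equations over an arbitrary commutative ring. It is the de Rham homology of the derived zero scheme, and its completed version with supports in the zero section is the derived de Rham cohomology of that scheme. Both isomorphisms respect the Hodge filtration and the Gauss-Manin connection. Over arithmetic bases, the comparison in its original form holds if and only if the equations define a smooth complete intersection.
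\end{abstract}

\section{Introduction}

Our general references are Katz-Oda \cite{KO} for the Gauss-Manin connection, Illusie \cite{I} and Bhatt \cite{B1} for derived de Rham complexes, and Berthelot-Ogus \cite{BO} for crystalline cohomology. Let $R$ be any commutative ring, $S=\Spec R$, and $X$ a smooth, quasi-compact, separated $S$-scheme of pure relative dimension $N$. Let $s$ be any section of a locally free $\cO_X$-module $\cV$ of rank $r$. We write $Y$ for the zero scheme of $s$ and $\bY$ for its derived zero scheme, whose structure sheaf is the Koszul complex of $s$. Thus $\bY=Y$ when $s$ is a regular section.

Put $V=\Spec(\Sym\cV)$, with projection $\pi:V\to X$, and identify $X$ with the zero section of $V$. The section $s$ is a function $F$ on $V$. In a local basis $y_1,\ldots,y_r$ of $\cV$,
\[ F=\sum_{j=1}^r y_jf_j, \]
where the $f_j$ are local equations for $Y$. Let $\cE$ be a quasi-coherent $\cO_X$-module with an integrable $R$-connection $\nabla$. The {\it Dwork cohomology\/} $H^n_\Dw(\cE)$ is the hypercohomology of
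\[ (\Omega^\bullet_{V/S}\otimes\pi^*\cE,\ \nabla+dF\wedge). \]
Taking supports in the zero section replaces polynomials in the $y_j$ by elements of $(y_1\cdots y_r)^{-1}\cO_X[y_1^{-1},\ldots,y_r^{-1}]$. If we also allow formal series in the $y_j^{-1}$, we get groups that we denote by $\hat H^n_{\Dw,X}(\cE)$.

We compare these groups with the Hodge-completed derived de Rham cohomology $H^n_\DR(\bY/S,\cE)$ and with the corresponding homology $H_n^\DR(\bY/S,\cE)$. The latter is defined in section 2 by means of the embedding in $X$, in the manner of Hartshorne \cite{H}, and part of our task is to show that the embedding is irrelevant. The main theorem has no hypothesis on $R$ or on $s$.

\begin{theorem}\label{main}
For all $n\in{\bf Z}$ there are isomorphisms of $R$-modules
\begin{align*}
H^\DR_{2(N-r)-n}(\bY/S,\cE)&\simeq H^{n+2r}_\Dw(\cE),\\
H^n_\DR(\bY/S,\cE)&\simeq \hat H^{n+2r}_{\Dw,X}(\cE).
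\end{align*}
They come from filtered quasi-isomorphisms, for the derived Hodge filtrations on the left and the degree filtrations of section $3$ on the right. If $R$ is smooth over a ring $R_0$ and $\nabla$ comes from an integrable $R_0$-connection, they respect the Gauss-Manin connections. Up to isomorphism, the left-hand sides depend only on $\bY$ and the restriction of $(\cE,\nabla)$ to $\bY$.
\end{theorem}

To illustrate, take any polynomials $f_1,\ldots,f_r\in R[x_1,\ldots,x_N]$, let $\cE=\cO_X$ (in which case we omit it from the notation), and put
\[ D_{x_i}=\frac{\partial}{\partial x_i}+\sum_{j=1}^r y_j\frac{\partial f_j}{\partial x_i},\qquad D_{y_j}=\frac{\partial}{\partial y_j}+f_j. \]
The first isomorphism gives
\[ H^\DR_{N-r}(\bY/S)\simeq R[x,y]\Big/\Big(\sum_i D_{x_i}R[x,y]+\sum_j D_{y_j}R[x,y]\Big). \]
The second says that the Koszul complex of the same operators on
\[ (y_1\cdots y_r)^{-1}R[x][[y_1^{-1},\ldots,y_r^{-1}]], \]
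placed in degrees $-r,\ldots,N$, computes $H^\bullet_\DR(\bY/S)$, including all of its torsion.

Forgetting supports gives a map
\[ c:H^n_\DR(\bY/S,\cE)\longrightarrow H^{n+2r}_\Dw(\cE). \]
It is bijective when $Y$ is smooth of relative dimension $N-r$ (Proposition~\ref{smooth}), which recovers the theorem of Adolphson and Sperber \cite[Theorem 1.1]{AS}. Our second result shows that over an arithmetic base the smoothness hypothesis in that statement cannot be weakened.

\begin{theorem}\label{criterion}
Let $X$ be affine and $\cE=\cO_X$. Suppose that $R$ is finitely generated over ${\bf Z}$ or that some prime number is nilpotent in $R$. The following are equivalent.
\begin{enumerate}
\item[(a)] $Y$ is smooth over $S$ of pure relative dimension $N-r$.
\item[(b)] The map $c$ is bijective for all $n$.
\item[(c)] The groups $H^n_\DR(\bY/S)$ and $H^{n+2r}_\Dw$ are isomorphic for all $n$.
\item[(d)] $H^n_\DR(\bY/S)=0$ for $n>N-r$.
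\end{enumerate}
\end{theorem}

We give two applications to complete intersections with arbitrary singularities. The complex with supports computes their integral crystalline cohomology, and for odd $p$ Dwork's Frobenius operator induces $p^r$ times the crystalline Frobenius. For projective complete intersections in characteristic $p$, we find exactly the degrees in which Dwork cohomology and crystalline cohomology are infinite-dimensional.

{\it Remark}. The derived structure is needed in Theorem~\ref{main}. For $X=S=\Spec{\bf Z}$, the empty system of equations and the equation $0=0$ have the same zero scheme. The Dwork cohomology of the first is ${\bf Z}$, while that of the second contains $\bigoplus_{m\geq1}{\bf Z}/m$. Some hypothesis on $R$ is needed in Theorem~\ref{criterion}, since (c) holds for the equation $x^2=0$ over ${\bf Q}$.

Comparison theorems of this kind begin with Katz \cite{K}. The closest predecessor of Theorem~\ref{main} is due to Dimca, Maaref, Sabbah, and Saito \cite{DMSS}; see also Baldassarri-D'Agnolo \cite{BD}. They show that over a smooth complex base, Dwork cohomology is the de Rham cohomology of $X$ with supports in $Y$, for any section $s$. By the remark, this is false over ${\bf Z}$. The $p$-adic comparisons of Baldassarri-Berthelot \cite{BB} and Wan-Zhang \cite{WZ} allow singularities, but they concern rigid cohomology, where $p$ is inverted. Over ${\bf C}$, related results on Borel-Moore homology of derived schemes are due to Kinjo \cite{Ki} and Pridham \cite{Pr}, and filtrations on local cohomology are studied in \cite{CDO}. Our contribution is the integral theory for singular equations. We take from \cite{DMSS} the device of reducing to the tautological section. The use of negative powers of $y$ goes back to Dwork's dual theory \cite{Dw2}.

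Sections 2 and 3 introduce the complexes to be compared. The isomorphisms of Theorem~\ref{main} are constructed in section 4, and Theorem~\ref{criterion} is proved in section~5. Section 6 finishes the proof of Theorem~\ref{main} by establishing independence of the embedding. The applications occupy section 7.

\section{Derived de Rham complexes}

Complexes will carry decreasing filtrations $\Fil^a$, $a\in{\bf Z}$, and we call $\gr^a$ the part of {\it level\/} $a$. We work in the derived $\infty$-category of complete filtered complexes of $R$-modules (\cite{GP}, \cite[sect.\ 5.1]{BMS}). An ordinary filtered complex defines an object of this category by completion. For modules over a filtered algebra, $\otimes^L$ and $\RHom$ denote the completed derived tensor product and the filtered derived Hom. The functor $\gr$ commutes with both and detects isomorphisms. The cohomology of $K$ is the direct limit of $H^n(\Fil^aK)$ as $a\to-\infty$. We define the twist $K\langle m\rangle$ by
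\[ \Fil^a(K\langle m\rangle)=(\Fil^{a+m}K)[2m]. \]

For a simplicial commutative $R$-algebra $B$, let $\Lambda_B$ be the Hodge-completed derived de Rham algebra of $B$ over $R$. It satisfies $\gr^a\Lambda_B=\bigwedge^aL_{B/R}[-a]$. If $B$ is smooth, it is the de Rham complex with its stupid filtration. Moreover
\begin{equation}\label{kunneth}
\Lambda_{B\otimes^L_AB'}\simeq\Lambda_B\otimes^L_{\Lambda_A}\Lambda_{B'}.
\end{equation}
For $A=R$ this is the K\"unneth formula \cite[Proposition 2.7]{B1}. The general case follows from the bar resolution, since $\Lambda$ commutes with geometric realization.

Write $\Omega_X$ for the de Rham complex $\Omega^\bullet_{X/S}$. By a {\it coefficient complex\/} we mean a bounded differential graded $\Omega_X$-module $P$ with quasi-coherent terms, given the stupid filtration. The main example is the de Rham complex $\Omega_X(\cE)$ of $\cE$. For an affine open $U\subseteq X$ with $\bY\cap U=\Spec B$, put $\Lambda(U)=\Lambda_B$. On such open sets we define the $\Lambda$-modules
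\begin{equation}
i^*P=\Lambda\otimes^L_{\Omega_X}P,\qquad i^!P=\RHom_{\Omega_X}(\Lambda,P).
\end{equation}
Their graded pieces are quasi-coherent, as will be clear from Theorem~\ref{comp}. They therefore satisfy Zariski descent, and their cohomology on $X$ is computed by any finite affine cover. We regard $i^*\Omega_X(\cE)$ as the restriction of $(\cE,\nabla)$ to $\bY$, and we put
\begin{equation}
\begin{aligned}
H^n_\DR(\bY/S,\cE)&=H^n(X,i^*\Omega_X(\cE)),\\
H_n^\DR(\bY/S,\cE)&=H^{-n}(X,i^!\Omega_X(\cE)\langle N\rangle).
\end{aligned}
\end{equation}
If $\bY=Y$ is smooth and $\cE$ is locally free, then $i^*\Omega_X(\cE)$ is the ordinary de Rham complex of $\cE|_Y$.

Now let $R$ be smooth over $R_0$, of pure relative dimension without loss of generality, and let $\nabla$ come from an integrable $R_0$-connection. Put $P=\Omega^\bullet_{X/R_0}\otimes\cE$ and $G^jP=\Omega^j_{R/R_0}\wedge P$. There is an exact sequence of coefficient complexes over $R_0$,
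\begin{equation}\label{katzoda}
0\to\Omega^1_{R/R_0}\otimes_R\Omega_X(\cE)[-1]\to P/G^2P\to\Omega_X(\cE)\to0.
\end{equation}
On the outer terms, $i^*$ and $i^!$ may be computed over either $R_0$ or $R$; we check this at the end of section 4. As in \cite{KO}, the Gauss-Manin connections are the connecting homomorphisms obtained by applying $i^*$ and $i^!$ to (\ref{katzoda}).

\section{Dwork complexes}

Let $P$ be a coefficient complex. The {\it Dwork complex\/} is
\[ \cD(P)=\pi_*\Omega_V\otimes_{\Omega_X}P, \]
with $dF\wedge$ added to the usual differential. The action of ${\bf G}_m$ on $V$ grades its terms by weight, with $y_j$ and $dy_j$ of weight $1$. Define the level of a homogeneous form to be its degree minus its weight, and let $\Fil^a$ be spanned by the forms of level $\geq a$. Thus $y^bdy_J\otimes\xi$, with $\xi\in P^i$, has level $i-|b|$. The operator $dF\wedge$ preserves the level and the rest of the differential raises it by one. Hence the differential of $\gr\cD(P)$ is $dF\wedge$. The levels are bounded above, so the filtration is complete.

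The pullback to $V$ of a quasi-coherent $\cO_X$-module has local cohomology along $X$ only in degree $r$. We put
\[ \cK(P)=\pi_*{\mathcal H}^r_X(\Omega_V)[r]\otimes_{\Omega_X}P, \]
where ${\mathcal H}^r_X$ is applied termwise and the differential is again twisted by $dF\wedge$. We write $\cK$, or $\cK_s$, for $\cK(\Omega_X)$. Where $\cV$ has a basis, $\cK$ is a free graded $\Omega_X$-module on the forms
\[ e_{a,J}=y_1^{-a_1-1}\cdots y_r^{-a_r-1}\,dy_J\qquad(a\in{\bf N}^r,\ J\subseteq\{1,\ldots,r\}), \]
of degree $|J|-r$. We lower levels by $r$, so that $e_{a,J}$ has level $|a|$. Let $\hat\cK(P)$ be the termwise completion. The groups of the introduction are
\[ H^n_\Dw(\cE)=H^n(X,\cD(\Omega_X(\cE))),\qquad \hat H^{n+2r}_{\Dw,X}(\cE)=H^n(X,\hat\cK(\Omega_X(\cE))). \]

Cover $V\setminus X$ by finitely many ${\bf G}_m$-stable affine open sets. Let $C(P)$ be the direct image on $X$ of the \v Cech complex of the twisted de Rham complex for this cover, filtered by the level of forms. In each level, the \v Cech rows of the augmented complex $\cD(P)\to C(P)$ have ${\mathcal H}^r_X$ as their only cohomology. We thus have an exact triangle of filtered complexes, natural in $P$,
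\begin{equation}\label{triangle}
\cK(P)\stackrel{c}{\longrightarrow}\cD(P)\langle r\rangle\longrightarrow C(P)\langle r\rangle.
\end{equation}
Since $\cD(P)$ is complete, $c$ extends to $\hat\cK(P)$.

The only $e_{a,J}$ of weight zero is
\[ \tau=\frac{dy_1\wedge\cdots\wedge dy_r}{y_1\cdots y_r}. \]
By the transformation law for generalized fractions, it does not depend on the basis of $\cV$. We define $\Res:\cK(P)\to P$ by $\Res(\tau\otimes\xi)=\xi$ and by $\Res=0$ in nonzero weights. When $s=0$, this is a map of filtered differential graded $\Omega_X$-modules.

\begin{lemma}\label{free}
On an affine open set where $\cV$ is free, the natural maps
\[ \cK\otimes^L_{\Omega_X}P\to\hat\cK(P),\qquad \Hom_{\Omega_X}(\cK,P)\to\RHom_{\Omega_X}(\cK,P) \]
are isomorphisms. Here $\Fil^m\Hom$ consists of the maps that raise the filtration by at least $m$, and $\Hom$ is the union of these subcomplexes.
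\end{lemma}

{\it Proof}. Since $\cK$ is filtered free, $\gr$ commutes with the underived tensor product and Hom. The differential of $\gr\cK$ sends $e_{a,J}$ to a combination of basis elements for which the nonnegative integer $|a|+r-|J|$ is smaller. So $\gr\cK$ is a semifree $\gr\Omega_X$-module, and it computes both derived functors.

\section{The comparison isomorphisms}

The isomorphisms of Theorem~\ref{main} are the case $P=\Omega_X(\cE)$ of the next result.

\begin{theorem}\label{comp}
For every coefficient complex $P$ there are isomorphisms of complete filtered $\Omega_X$-modules
\[ i^*P\simeq\hat\cK(P),\qquad i^!P\simeq\cD(P). \]
They are natural in $P$, under restriction to open sets, and under isomorphisms of the pair $(\cV,s)$.
\end{theorem}

We first treat a universal case. Let $T=\Spec(\Sym\cV^\vee)$, let $t$ be the tautological section of the pullback of $\cV$ to $T$, and let $\cK_t$ be the corresponding complex on $T$. Any section $s$ of $\cV$ is a morphism $s:X\to T$ that pulls $t$ back to $s$. Comparing bases, we see that
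\begin{equation}\label{pullback}
\cK_s=\cK_t\otimes_{\Omega_T,s}\Omega_X.
\end{equation}

\begin{lemma}\label{universal}
Regard $\Omega_X$ as an $\Omega_T$-module through the zero section. Then the composition $\cK_t\to\cK_0\stackrel{\Res}{\longrightarrow}\Omega_X$ is a filtered quasi-isomorphism of $\Omega_T$-modules.
\end{lemma}

{\it Proof}. Work locally, with $t_1,\ldots,t_r$ dual to $y_1,\ldots,y_r$. Up to sign, the differential of $\gr\cK_t$ is multiplication by $\sum_j(t_j\,dy_j+y_j\,dt_j)$. Thus $\gr\cK_t[-r]$ is the tensor product over ${\bf Z}$ of $\gr\Omega_X$ with the $2r$ complexes
\[ {\bf Z}[t_j]\xrightarrow{t_j\,dy_j}{\bf Z}[t_j]\,dy_j,\qquad
y_j^{-1}{\bf Z}[y_j^{-1}]\xrightarrow{y_j\,dt_j}y_j^{-1}{\bf Z}[y_j^{-1}]\,dt_j. \]
The first map is split injective with cokernel ${\bf Z}\,dy_j$. The second is split surjective with kernel ${\bf Z}\,y_j^{-1}$. Hence $\xi\mapsto\tau\wedge\xi$ is a quasi-isomorphism $\gr\Omega_X\to\gr\cK_t$. It is a right inverse to the associated graded of the given map, which proves the lemma.

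{\it Proof of Theorem \ref{comp}}. We work on affine open sets where $\cV$ is free. The maps we construct do not depend on a basis and commute with restriction, so they glue.

The derived scheme $\bY$ is the fiber product of $0:X\to T$ and $s:X\to T$. Applying in turn (\ref{kunneth}), Lemma~\ref{universal}, and Lemma~\ref{free} on $T$ together with (\ref{pullback}), we get
\begin{equation}\label{key}
\Lambda\simeq\Omega_X\otimes^L_{0,\Omega_T,s}\Omega_X\simeq\cK_t\otimes^L_{\Omega_T,s}\Omega_X\simeq\hat\cK_s.
\end{equation}
These isomorphisms are linear over the right-hand factor $\Omega_X$. Lemma~\ref{free} now gives $i^*P\simeq\hat\cK(P)$.

The automorphism $y\mapsto-y$ identifies $\cK_s$ with $\cK_{-s}$, so the same lemma gives $i^!P\simeq\Hom_{\Omega_X}(\cK_{-s},P)$. The twists by $-dF$ and $dF$ cancel under exterior product. We therefore have a pairing of filtered complexes
\begin{equation}\label{pairing}
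\cK_{-s}\otimes_{\Omega_X}\cD(P)\to P,\qquad\kappa\otimes\xi\mapsto\Res(\kappa\wedge\xi).
\end{equation}
Now $\Res(e_{a,J}\wedge y^bdy_{J'})$ is $\pm1$ if $b=a$ and $J'$ is the complement of $J$, and it is zero otherwise. Also,
\[ \Fil^m\Hom_{\Omega_X}(\cK_{-s},P)=\prod_{a,J}\Fil^{m+|a|}P, \]
and only finitely many factors are nonzero. So (\ref{pairing}) identifies this complex with $\Fil^m\cD(P)$ for every $m$. This proves the theorem.

We next consider the Gauss-Manin connection. The isomorphism (\ref{key}) is natural in the base ring, and $\cK$ has the same basis over $R_0$ as over $R$. Hence
\[ \Lambda_{\bY/R}\simeq\Lambda_{\bY/R_0}\otimes^L_{\Omega_{X/R_0}}\Omega_{X/R}. \]
It follows that on a coefficient complex over $R$, the functors $i^*$, $i^!$, $\cK$, $\cD$ and the isomorphisms between them are the same over $R_0$ as over $R$. Apply Theorem~\ref{comp} over $R_0$ to the sequence (\ref{katzoda}). By naturality in $P$, the isomorphisms commute with the connecting homomorphisms, and so does $c$. On the Dwork side the resulting sequences are the Katz-Oda sequences of $V\to S$, with and without supports. Thus all these maps respect the Gauss-Manin connections.

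{\it Remark}. If $R$ contains ${\bf Q}$, the complex $\partial/\partial y+f:\cO_X[y]\to\cO_X[y]\,dy$ is quasi-isomorphic to $\cO_X\to\cO_X[1/f]$, by evaluation at $y=0$ and the map $y^m\,dy\mapsto(-1)^mm!f^{-m-1}$. Taking tensor products shows that restriction to the zero section identifies $\cD(P)$ with $R\Gamma_YP$, as in \cite{DMSS}. In particular, over a field of characteristic zero our de Rham homology is that of \cite{H}.

\section{A criterion for smoothness}

For $x\in Y$, let $\epsilon(x)$ be $r$ minus the rank of $df_1,\ldots,df_r$ in $\Omega^1_{X/S}\otimes k(x)$. By the Jacobian criterion, $Y$ is smooth of pure relative dimension $N-r$ if and only if $\epsilon$ vanishes identically. The critical locus $Z\subseteq V$ of $F$ is defined by
\[ f_1=\cdots=f_r=0,\qquad\sum_jy_j\,df_j=0, \]
so its fiber over $x$ is a linear space of dimension $\epsilon(x)$.

Near $x$ we may choose $r-\epsilon(x)$ of the $f_j$ with independent differentials and replace $X$ by their smooth zero scheme. This exhibits $\bY$ near $x$ as the derived zero scheme of $\epsilon(x)$ functions, whose differentials vanish at $x$, on a smooth scheme of relative dimension $N-r+\epsilon(x)$. We call this a {\it minimal presentation\/} at $x$. By (\ref{key}), it may be used to compute $\Lambda$ near $x$.

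\begin{proposition}\label{smooth}
Let $R$ be arbitrary. If $\epsilon=0$, then $c:i^*P\to\cD(P)\langle r\rangle$ is an isomorphism of complete filtered complexes on $X$ for every $P$. Conversely, if this holds for $P=\Omega_X$, then $\epsilon=0$.
\end{proposition}

{\it Proof}. If $\epsilon=0$, then $dF$ has no zero on $V\setminus X$. On each affine open subset of $V\setminus X$ there is then a vector field $v$ with $v(F)=1$, and contraction with $v$ is a contracting homotopy for $dF\wedge$. So $\gr C(P)$ is acyclic, and (\ref{triangle}) gives the first assertion.

Suppose $\epsilon(x)>0$. In a minimal presentation, $\gr^m\cK\otimes k(x)$ has zero differential and is nonzero for all $m\geq0$. So $\gr^m\Lambda\neq0$ for all $m\geq0$. But $\gr^m(\cD(\Omega_X)\langle r\rangle)=0$ for $m>N-r$.

To dispense with the filtration, we need the following calculation.

\begin{lemma}\label{top}
Let $R=k$ be a field of characteristic $p$. Suppose $X=\Spec A$ has \'etale coordinates $x_1,\ldots,x_N$ whose only common zero is a rational point $x$, and let $f_1,\ldots,f_r\in(x_1,\ldots,x_N)^2$. Then $H^N(X,\cK/\Fil^m)\neq0$ for large $m$.
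\end{lemma}

{\it Proof}. Put $\bar A=A/(x_1^p,\ldots,x_N^p)=k[x_1,\ldots,x_N]/(x_1^p,\ldots,x_N^p)$. Let $\partial$ run over the $\partial/\partial x_i$ and $\partial/\partial y_j$. The operators $\partial-\partial(F)$ on $\bar A[y]$ commute. By Jacobson's formula,
\[ (\partial-\partial(F))^p=\partial^p-\partial^p(F)-\partial(F)^p=0, \]
since $\partial(F)$ lies in the ideal generated by the $x_i$. So these operators annihilate a common element $u\neq0$ of $\bar A[y]$.

The term of degree $N$ of $\cK$, which is its last term, consists of the forms $g\,dy\wedge dx$ with $g\in(y_1\cdots y_r)^{-1}A[y^{-1}]$. The coboundaries are spanned by the images of the operators $\partial+\partial(F)$. Let $\ell(g)$ be the coefficient of $(x_1\cdots x_N)^{p-1}(y_1\cdots y_r)^{-1}$ in $ug$. We have
\[ u\,(\partial+\partial(F))(g)=\partial(ug), \]
and this monomial does not occur in a derivative. So $\ell$ vanishes on coboundaries. It also vanishes on $\Fil^m$ for $m>N+\deg_yu$. Finally $\ell\neq0$, as one sees by taking for $g$ the monomial complementary to a monomial of $u$.

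{\it Proof of Theorem \ref{criterion}}. Proposition~\ref{smooth} shows that (a) implies (b), and (b) implies (c). Since $V$ is affine of relative dimension $N+r$, (c) implies (d).

Assume that (d) holds and (a) fails. The set where $\epsilon>0$ is closed and nonempty. By the hypothesis on $R$, it contains a point of some positive residue characteristic $p$. Among the points of $Y$ of characteristic $p$, choose $x$ with $\epsilon(x)$ maximal, and put $e=N-r+\epsilon(x)>N-r$. In what follows we take global sections and write $K/p$ for the cone of multiplication by $p$ on $K$.

By (d), $H^e(\Lambda/p)=0$. The complex of $\Gamma(X,\cO_X)$-modules $(\gr^m\Lambda)/p$ is supported at the points of $Y$ of characteristic $p$. Minimal presentations at these points show that it has no cohomology above degree $e$. Put $Q_m=\Lambda/\Fil^m$. Then $Q_m/p$ has no cohomology above degree $e$, and the maps $H^e(Q_{m+1}/p)\to H^e(Q_m/p)$ are surjective. By the Milnor sequence, $H^e(\Lambda/p)$ surjects onto each of these groups. So $Q_m/p$ has no cohomology in degrees $\geq e$.

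Let $k$ be an algebraic closure of $k(x)$. Since $Q_m\otimes^L_Rk$ is a direct summand of $(Q_m/p)\otimes^L_Rk$, we get $H^e(Q_m\otimes^L_Rk)=0$. The terms of $\cK/\Fil^m$ are flat over $R$, so we have reduced to the case where $R=k$, the point $x$ is rational, and $H^e(Q_m)=0$ for all $m$. The differential of $\cK$ is now linear over $p$-th powers, so this vanishing persists on principal open subsets of $X$. On a small one we may compute $Q_m$ by a minimal presentation at $x$, whose ambient scheme has dimension $e$. This contradicts Lemma~\ref{top}.

\section{Independence of the embedding}

Put $\omega_\bY=i^!\Omega_X\langle N\rangle$. The last assertion of Theorem~\ref{main} follows from the next result.

\begin{theorem}\label{indep}
There is an isomorphism
\[ i^!\Omega_X(\cE)\langle N\rangle\simeq\omega_\bY\otimes^L_\Lambda i^*\Omega_X(\cE). \]
If $\bY$ is the derived zero scheme of two triples $(X_1,\cV_1,s_1)$ and $(X_2,\cV_2,s_2)$, then the two filtered $\Lambda$-modules $\omega_\bY$ are isomorphic.
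\end{theorem}

Two lemmas are needed.

\begin{lemma}\label{purity}
Let $Y\subseteq X$ be any smooth closed subscheme of pure codimension $r$. There is an isomorphism of $\Omega_Y$-modules
\[ \Omega_Y\simeq\RHom_{\Omega_X}(\Omega_Y,\Omega_X)\langle r\rangle. \]
\end{lemma}

{\it Proof}. Locally $Y$ is defined by $r$ equations, and Theorem~\ref{comp} and Proposition~\ref{smooth} give an $\Omega_X$-linear isomorphism $c$. Let $\eta=c(1)$, a class in $H^0(\Fil^0)$ of the right-hand side. Two systems of $r$ equations differ locally by an invertible matrix, so they give the same $\eta$. Since $\Fil^0$ has no cohomology in negative degrees, the local classes glue. Multiplication by $\eta$ is $\Omega_Y$-linear. It agrees with $c$ on the cohomology of $\gr$, because $1$ generates $\gr\Omega_Y$ over $\gr\Omega_X$. So it is an isomorphism.

\begin{lemma}\label{diagonal}
Let $\Omega$ be the de Rham complex of a smooth $R$-algebra $A$ of pure relative dimension $N$, and put $\Omega^e=\Omega\otimes_R\Omega$. Let $P$ be a complete filtered $\Omega$-module whose levels are bounded above. Then the natural map
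\[ P\langle-N\rangle\simeq P\otimes^L_\Omega\RHom_{\Omega^e}(\Omega,\Omega^e)\longrightarrow\RHom_{\Omega^e}(\Omega,P\otimes^L_R\Omega) \]
is an isomorphism. The identification on the left is Lemma~\ref{purity} for the diagonal.
\end{lemma}

{\it Proof}. We pass to graded modules over $E=\gr\Omega$. Let $\Delta(P)$ be the cone of the map, an exact functor of $P$. Cover $\Spec(A\otimes_RA)$ by finitely many affine open sets on which the diagonal is defined by $N$ equations. On these sets and their intersections, (\ref{key}) gives a semifree resolution of $E$ over $\gr\Omega^e$ whose generators have nonnegative levels, with finitely many in each level. This has two consequences for modules whose levels are at most $m$. First, $\Delta(P)$ has levels at most $m+N$. Second, $\Delta$ commutes with direct sums of such modules.

Clearly $\Delta(E)=0$. By the second property, $\Delta(E\otimes_AM)=0$ for every complex of $A$-modules $M$ placed in a single level.

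Suppose $P$ has levels at most $m$, and let $P_m$ be its part of level $m$. The projection $P\to P_m$ is adjoint to an $E$-linear map $P\to\Hom_A(E,P_m)$. This map is an isomorphism in levels $\geq m$, so its fiber $P'$ has levels at most $m-1$. Since $E$ is an exterior algebra, $\Hom_A(E,P_m)$ has the form $E\otimes_AM$ with $M$ in level $m-N$. Hence $\Delta(P)\simeq\Delta(P')$. Repeating this step and using the first property, we find that $\Delta(P)$ vanishes in every level.

{\it Proof of Theorem \ref{indep}}. Consider the natural map $i^!\Omega_X\otimes^L_{\Omega_X}\Omega_X(\cE)\to i^!\Omega_X(\cE)$. By Theorem~\ref{comp}, its associated graded is
\[ \gr\cD(\Omega_X)\otimes^L_{\cO_X}\cE\to\gr\cD(\Omega_X)\otimes_{\cO_X}\cE. \]
This is an isomorphism because $\gr\cD(\Omega_X)$ is a bounded complex of flat modules. The first assertion follows.

For the second, consider pairs of affine open sets $U_1\subseteq X_1$, $U_2\subseteq X_2$ with $U_1\cap Y=U_2\cap Y$. These pairs are closed under intersection and cut out a basis for the topology of $Y$. It is enough to construct an isomorphism on sections that is natural in the pair. Let $\Omega_1,\Omega_2$ be the de Rham complexes of $U_1,U_2$, let $N_1,N_2$ be their relative dimensions, and put $P=\RHom_{\Omega_1}(\Lambda,\Omega_1)$. Unmarked tensor products are derived and taken over $R$. By Theorem~\ref{comp}, the levels of $P$ are bounded above and
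\[ P\otimes\Omega_2\simeq\RHom_{\Omega_1}(\Lambda,\Omega_1\otimes\Omega_2). \]
We obtain $\Lambda$-linear isomorphisms
\begin{align*}
\RHom_{\Omega_1\otimes\Omega_2}(\Lambda,\Omega_1\otimes\Omega_2)
&\simeq\RHom_{\Lambda\otimes\Omega_2}(\Lambda,P\otimes\Omega_2)\\
&\simeq\RHom_{\Omega_2\otimes\Omega_2}(\Omega_2,P\otimes\Omega_2)\\
&\simeq P\langle-N_2\rangle.
\end{align*}
The first is adjunction. The second holds because $\Lambda=(\Lambda\otimes\Omega_2)\otimes^L_{\Omega_2\otimes\Omega_2}\Omega_2$. The third is Lemma~\ref{diagonal}. After twisting by $\langle N_1+N_2\rangle$, the right-hand side is the module $\omega_\bY$ defined by $X_1$, while the left-hand side is symmetric in $X_1$ and $X_2$. This proves the theorem.

{\it Remark}. The Gauss-Manin connection on homology is intrinsic as well. In the notation of (\ref{katzoda}), let $e$ be the relative dimension of $R$ over $R_0$. On an affine open set, $\gr P$ is coinduced from $R$ to the exterior algebra $\gr\Omega_{R/R_0}$. Multiplication therefore identifies $P/G^jP$ with $\RHom_{\Omega_{R/R_0}}(\Fil^{e+1-j}\Omega_{R/R_0},P)$. So the triangle obtained by applying $i^!$ to (\ref{katzoda}) is determined by the $\Omega_{R/R_0}$-module $i^!P$, to which Theorem~\ref{indep} applies over $R_0$.

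In the proper case, homology and cohomology are dual in the expected way.

\begin{proposition}\label{dual}
If $X$ is proper over $S$ and $\cE$ is locally free of finite rank, then
\[ R\Gamma(X,i^*\Omega_X(\cE^\vee))\simeq\RHom_R\bigl(R\Gamma(X,\cD(\Omega_X(\cE)))\langle N\rangle,R\bigr). \]
\end{proposition}

{\it Proof}. The map $d:H^N(X,\Omega^{N-1}_{X/S})\to H^N(X,\Omega^N_{X/S})$ is zero \cite{St}, so the trace of Serre duality extends to a filtered map $R\Gamma(X,\Omega_X)\langle N\rangle\to R$. Composing it with the residue pairing (\ref{pairing}) gives a map between the two sides. On graded pieces, the residue pairing
\[ \gr^a\cK_{-s}(\Omega_X(\cE^\vee))\otimes\gr^{N-a}\cD(\Omega_X(\cE))\to\Omega^N_{X/S}[-N] \]
is a perfect pairing of bounded complexes of vector bundles. The map is therefore an isomorphism by Serre duality.

\section{Crystalline cohomology}

From now on $\cE=\cO_X$ and the nonempty fibers of $Y\to S$ in characteristic $p$ have dimension $N-r$. Their singularities are arbitrary. Here we use $\cK$ without completing it for its filtration.

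Suppose first that $p$ is nilpotent in $R$, and let ${\mathcal P}$ be the divided power envelope of $Y$ in $X$. The series $e^F=\sum_mF^{[m]}=\sum_ay^af^{[a]}$ has coefficients in ${\mathcal P}$. It acts on ${\mathcal P}\otimes\cK$, since the $y_j$ act locally nilpotently, and it satisfies $d\circ e^F=e^F\circ(d+dF\wedge)$. We thus have a map of complexes
\[ {\mathcal L}:\cK\to{\mathcal P}\otimes\Omega_X,\qquad{\mathcal L}(\kappa)=\Res(e^F\kappa). \]
It is a formal inverse Laplace transform, sending $y^{-a}\tau\wedge\xi$ to $f^{[a]}\xi$.

\begin{proposition}\label{laplace}
The map ${\mathcal L}$ is a quasi-isomorphism. Hence
\[ H^n_{\rm crys}(Y/R)\simeq H^{n+2r}_X(V,(\Omega_V,d+dF\wedge)). \]
\end{proposition}

{\it Proof}. Work on $\Spec A\subseteq X$ and filter both sides by the degree of the forms coming from $X$. We are reduced to the Koszul complex of the operators $\partial/\partial y_j+f_j$ on $(y_1\cdots y_r)^{-1}A[y^{-1}]$. Identify this module with the divided power algebra $A\langle u_1,\ldots,u_r\rangle$ by sending $\prod_jy_j^{-a_j-1}$ to $u^{[a]}$. The operators become multiplication by $f_j-u_j$. So the Koszul complex computes $A\otimes^L_{R[u]}R\langle u\rangle$, where $u_j\mapsto f_j$. This vanishes off $Y$ because the $u_j$ are nilpotent. At points of $Y$ the map $R[u]\to A$ is flat, by the hypothesis on dimensions and the fiberwise criterion. The tensor product is therefore ${\mathcal P}$, since divided power envelopes commute with flat base change \cite[Proposition 3.21]{BO}. Finally, ${\mathcal P}\otimes\Omega_X$ computes crystalline cohomology \cite[Theorem 7.1]{BO}.

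Now let $R=W$ be the Witt ring of a perfect field $k$, and let $X=\Spec A$ with $A=W[x_1,\ldots,x_N]$ and $\cV$ free. By Proposition~\ref{laplace}, the $p$-adic completion of $\Gamma(X,\cK)$ computes $H^\bullet_{\rm crys}(Y_k/W)$. Let $\phi$ be the Frobenius lift on $A$ with $\phi(x_i)=x_i^p$. Extend it to $A[1/p][y]$ by $\Phi(y_j)=-y_j^p/p$, and define an endomorphism of the complex $\Gamma(X,\cK)[1/p]$ by
\[ \alpha=\exp(\Phi(F)-F)\circ\Phi. \]
After the substitution $y_j=\varpi y_j'$, where $\varpi^{p-1}=-p$, we have $\Phi(y_j')=(y_j')^p$, and $\alpha$ becomes the Frobenius operator of Dwork's dual theory.

\begin{proposition}
If $p$ is odd, then $p^{-r}\alpha$ preserves $\Gamma(X,\cK)$ and induces the Frobenius of $H^\bullet_{\rm crys}(Y_k/W)$.
\end{proposition}

{\it Proof}. Write $\phi(f_j)=f_j^p+pg_j$. Then
\[ \exp(\Phi(F)-F)=\prod_j\exp\bigl(-y_jf_j-(y_jf_j)^p/p\bigr)\exp(-g_jy_j^p). \]
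The coefficient of $z^m$ in $\exp(\varpi(z-z^p))$ has $p$-adic order at least $m(p-1)/p^2$ \cite[sect.\ 4]{Dw1}. So the coefficient of $z^m$ in $\exp(z+z^p/p)$ has order at least
\[ \frac{m(p-1)}{p^2}-\frac{m}{p-1}\geq-\frac mp, \]
as $p\geq3$. The bound $-m/p$ also holds for $\exp(z^p)$, and hence for the coefficient of $y_j^m$ in the $j$-th factor of the product. Now
\[ \Phi(y_j^{-n})=(-p)^ny_j^{-pn},\qquad\Phi(y_j^{-n}\,dy_j/y_j)=p(-p)^ny_j^{-pn}\,dy_j/y_j. \]
Only the terms with $m<pn$ survive multiplication in the first case, and only those with $m\leq pn$ in the second. In both cases the resulting coefficients have positive order, so they are divisible by $p$. Thus $\alpha$ is divisible by $p^r$.

Put $D=A\langle u\rangle/(u_j-f_j)_j$. The Koszul complex in the preceding proof has torsion-free terms and is a resolution modulo $p$, so $D$ has no $p$-torsion. It is thus a subring of $A[1/p]$, and the crystalline Frobenius is induced by the action of $\phi$ on $D\otimes\Omega_X$. After inverting $p$ we have
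\[ {\mathcal L}(\alpha\kappa)=\Res\Phi(e^F\kappa)=p^r\phi(\Res(e^F\kappa))=p^r\phi({\mathcal L}\kappa), \]
which proves the second assertion.

Bhatt \cite{B3} showed that certain isolated singularities, such as ordinary double points, force the crystalline cohomology of a proper variety to be infinitely generated. For projective complete intersections, the Dwork complex gives the exact degrees in which this happens, whatever the singular locus.

\begin{theorem}\label{degrees}
Let $R=k$ be algebraically closed of characteristic $p$. Let $X$ be projective and $\cV$ ample and generated by global sections; for instance, $Y$ may be any complete intersection in ${\bf P}^N$. Suppose $Y$ is not smooth, and put
\[ \delta=\max\bigl(j+\dim\{x\in Y\mid\epsilon(x)=j\}\bigr), \]
where $j$ runs over the positive values of $\epsilon$. Then
\begin{align*}
\dim_kH^n_{\rm crys}(Y/k)=\infty&\iff N-r\leq n\leq N-r+\delta,\\
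\dim_kH^{n+2r}_\Dw=\infty&\iff N-r-\delta\leq n\leq N-r.
\end{align*}
\end{theorem}

Put $\nu=N+r$, and let $K_\pm$ be the direct image of $(\Omega_V,d\pm dF\wedge)$ under the absolute Frobenius of $V$. These are complexes of vector bundles. The method of the next lemma is that of Ogus-Vologodsky \cite{OV} and Arinkin-C\u ald\u araru-Hablicsek \cite{ACH}.

\begin{lemma}\label{support}
The stalk of ${\mathcal H}^{\nu-j}(K_\pm)$ at a closed point $z$ is nonzero if and only if $z\in Z$ and $0\leq j\leq\dim_zZ$.
\end{lemma}

{\it Proof}. Choose \'etale coordinates near $z$, with derivations $\partial_1,\ldots,\partial_\nu$. The ring ${\mathcal A}$ of crystalline differential operators is an Azumaya algebra of rank $p^{2\nu}$ over its center ${\mathcal Z}=\cO_V^p[\xi_1,\ldots,\xi_\nu]$, where $\xi_i=\partial_i^p$ \cite[Theorem 2.2.3]{BMR}. The complex $K_\pm$ computes ${\rm Ext}_{\mathcal A}(\cO_V,\cO_Ve^{\pm F})$. By Jacobson's formula, $\xi_i$ acts on these two modules by $0$ and by $g_i=\pm\partial_i(F)^p$, respectively. So the Ext sheaves vanish off $Z$.

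Let $z\in Z$. The two modules are locally free of rank $p^\nu$ over ${\mathcal Z}/(\xi)$ and ${\mathcal Z}/(\xi-g)$. Over the completion $\hat{\mathcal Z}$ at $(z,0)$, the algebra ${\mathcal A}$ becomes a matrix algebra, and Morita equivalence takes the modules to $\hat{\mathcal Z}/(\xi)$ and $\hat{\mathcal Z}/(\xi-g)$. The completed Ext groups are thus the Koszul cohomology groups of $g_1,\ldots,g_\nu$ on the regular local ring $\hat\cO^{\,p}_{V,z}$. By depth sensitivity and rigidity of the Koszul complex, they are nonzero exactly in the degrees from the height of $(g)$ up to $\nu$. This height is $\nu-\dim_zZ$.

{\it Proof of Theorem \ref{degrees}}. A basis of $H^0(X,\cV)$ defines a ${\bf G}_m$-equivariant map $q:V\to{\bf A}^m$. Since $\cV$ is generated by global sections, $q$ is proper and $q^{-1}(0)=X$. Since $\cV$ is ample, $q$ is finite away from $0$. Consider the coherent modules $M^j_\pm=R^{\nu-j}q_*K_\pm$. Away from $0$ they equal $q_*{\mathcal H}^{\nu-j}(K_\pm)$. The set $Z\setminus X$ is ${\bf G}_m$-stable and has dimension $\delta$. By Lemma~\ref{support}, the support of $M^j_\pm$ is a cone of positive dimension if $0\leq j\leq\delta$, and it is contained in $\{0\}$ otherwise. So $M^j_\pm$ and its completion at $0$ are infinite-dimensional exactly when $0\leq j\leq\delta$.

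We have $H^{n+2r}_\Dw=\Gamma({\bf A}^m,M_+^{N-r-n})$, which gives the second equivalence. Exterior product followed by the Cartier operator is a perfect pairing $K_+\otimes K_-\to\Omega^\nu_V[-\nu]$. By Grothendieck duality for $q$, the dual of $Rq_*K_+$ is $Rq_*K_-[2\nu]$. Local duality at $0$ then shows that the Matlis dual of
\[ H^n_{\rm crys}(Y/k)\simeq H^{n+2r}_X(V,K_+)=H^{n+2r}_{\{0\}}({\bf A}^m,Rq_*K_+) \]
is the completion of $R^{2N-n}q_*K_-=M_-^{n-(N-r)}$. This gives the first equivalence.

{\it Example}. Take $R={\bf Z}$, $X={\bf A}^1$, and $f=x^2$. The operator $D_y=\partial/\partial y+x^2$ is injective on ${\bf Z}[x,y]$, and its cokernel is free on the classes of $y^m$ and $xy^m$, $m\geq0$. In this cokernel,
\[ D_x(y^m)=2xy^{m+1},\qquad D_x(xy^m)=-(2m+1)y^m. \]
So the only nonzero Dwork cohomology group is
\[ H^2_\Dw\simeq H_0^\DR(Y/S)\simeq{\bf Z}\oplus\bigoplus_{m\geq1}\bigl({\bf Z}/2\oplus{\bf Z}/(2m+1)\bigr). \]
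On the other side, $\Lambda$ is the completed de Rham complex of the divided power envelope of $(x^2)$. This envelope has basis $f^{[m]}$, $xf^{[m]}$, with
\[ d(f^{[m]})=2xf^{[m-1]}\,dx,\qquad d(xf^{[m]})=(2m+1)f^{[m]}\,dx. \]
Hence
\[ H^0_\DR(Y/S)={\bf Z},\qquad H^1_\DR(Y/S)\simeq\prod_{m\geq1}\bigl({\bf Z}/2\oplus{\bf Z}/(2m+1)\bigr). \]
The second group is nonzero, as Theorem~\ref{criterion} requires. The two groups are $\Hom(H^2_\Dw,{\bf Z})$ and ${\rm Ext}^1(H^2_\Dw,{\bf Z})$, as Theorem~\ref{indep} and Proposition~\ref{dual} require when $Y$ is embedded in ${\bf P}^1$.

\end{document}
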